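\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmInt}{Theorem}
\newtheorem*{CorInt}{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{The height of strong Weil curves over $\F_q(T)$ via measures modulo $p$, and an analog of Stevens's conjecture}
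\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isogeny class of non-isotrivial elliptic curves in characteristic $p$ is infinite and has unbounded height. We prove that the optimal elliptic quotients of the Drinfeld modular Jacobians $J_0(\fn)$ and $J_1(\fn)$ over $\F_q(T)$ have the least height in their class, and we identify the quotient of $J_1(\fn)$ exactly. This is the function field analog of a conjecture of Stevens. It follows that strong Weil curves satisfy Szpiro's inequality with no inseparability factor, and that semistable strong Weil curves have separable $j$-invariant, as expected by Papikian. For arbitrary conductor, the inseparable degree of the $j$-invariant is $1$ if $p\ge13$, is at most $11$ if $p$ is odd, and is unbounded if $p=2$.
\end{abstract}

\tableofcontents

\section*{Introduction}

A conjecture of Stevens \cite{St} locates the optimal quotient of $J_1(N)$ in an isogeny class of elliptic curves over $\Q$: it is the curve of least Faltings height. After partial results by Vatsal \cite{Va} and others, it was recently proved by Chi, Liu and Nie \cite{CLN}, using the unbounded denominators theorem of \cite{CDT}.

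Over $K=\F_q(T)$ the question has a further aspect. Let $p$ be the characteristic, and let $E/K$ be an elliptic curve of conductor $\fn\infty$ with split multiplicative reduction at $\infty$. Its isogeny class contains an optimal quotient of the Jacobian of the Drinfeld modular curve $X_0(\fn)$, called the strong Weil curve \cite{GR}, and likewise one for $X_1(\fn)$. The height $h(E)$ is one twelfth of the degree of the minimal discriminant divisor. The class contains all Frobenius twists $E^{(p^i)}$, and their heights tend to infinity. For this reason the inequality of Pesenti and Szpiro \cite{PS},
\begin{equation}\label{eq:PS}
12\,h(E)\le 6\,\ins(E)\,(\deg\fn-1),
\end{equation}
involves the inseparable degree $\ins(E)$ of $K$ over $\F_q(j(E))$.

Papikian \cite{Pa} took up the problem of controlling this factor for strong Weil curves. He showed that it is $1$ if $\fn$ is prime. For general $\fn$ he obtained a bound depending on $q$ and $\deg\fn$. His expectation that $\ins(E)=1$ for every semistable strong Weil curve is recorded in \cite{CKK}. This fails without semistability. Schweizer \cite{Sch} studied the strong Weil curves with $\deg\fn=3$; some have inseparable $j$-invariant, but all have height $1$. The following theorem treats all $q$ and all $\fn$. Here $\deg j$ denotes the order of the pole of $j$ at $\infty$.

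\begin{ThmInt}[Theorems \ref{thm:min} and \ref{thm:X1}]
Fix an isogeny class of elliptic curves over $K$ of conductor $\fn\infty$ with split multiplicative reduction at $\infty$.
\begin{enumerate}
\item The optimal curves for $X_0(\fn)$ and for $X_1(\fn)$ have the least height in the class.
\item Among the curves of least height there is a unique one, $E^*$, for which $\deg j$ is maximal. It is the optimal curve for $X_1(\fn)$. The strong Weil curve is the quotient of $E^*$ by a cyclic group of $K$-rational points.
\end{enumerate}
\end{ThmInt}

\begin{CorInt}[Corollary \ref{cor:ins}, Examples \ref{ex:11} and \ref{ex:2}]
Let $E$ be optimal for $X_0(\fn)$ or for $X_1(\fn)$.
\begin{enumerate}
\item One has $12\,h(E)\le6(\deg\fn-1)$.
\item If $\fn$ is squarefree, or if $p\ge13$, then $\ins(E)=1$.
\item One has $\ins(E)\le p$ for $p=5,7,11$, and $\ins(E)\le9$ for $p=3$. The value $11$ occurs. For every even $q$, the values of $\ins(E)$ are unbounded.
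\end{enumerate}
\end{CorInt}

Part (a) of the theorem has no counterpart in the arguments over $\Q$. Its proof rests on the measure on $K_\infty/\F_q[T]$ defined by the harmonic cochain of a modular parametrization. As in the work of Teitelbaum \cite{Te}, the moments of this measure are expansion coefficients at the cusp. In Section~\ref{sec:1} we show that if $j(E)$ is a $p$-th power, then a second family of moments, formed with the derivation $d/dT$, is almost integral.

In Section~\ref{sec:2} we filter the functions on $K_\infty/\F_q[T]$ by their degree as polynomials over $\F_q$. The graded pieces are truncated symmetric powers. We prove that the two integrality conditions force the leading part of the measure modulo $p$ to be that of an explicit measure on Carlitz torsion points.

Section~\ref{sec:3} proves (a). If the height drops under the Verschiebung, then the moments satisfy a linear relation at some prime, and the torsion measures violate this relation.

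In Section~\ref{sec:4} we prove (b). We split a covering by the Hodge index theorem, in the manner of Nori \cite{No} and Bost \cite{Bo}. We then use an amalgam and the congruence subgroup property, an argument that goes back to Ihara and Serre and also occurs in \cite{CDT}. Two auxiliary lemmas are proved in the appendix.

\subsubsection*{Notation and conventions}
\begin{itemize}
\item We set $A=\F_q[T]$ and $K_\infty=\F_q((1/T))$, with $|a|=q^{\deg a}$. The completed algebraic closure of $K_\infty$ is $\C_\infty$, and $\Omega=\C_\infty\setminus K_\infty$. Ideals of $A$ are identified with their monic generators.
\item We write $\partial=d/dT$ on any separable extension of $K$ or $K_\infty$. It acts on power series through their coefficients.
\item The Carlitz module is $a\mapsto C_a$, where $C_T(X)=TX+X^q$. Its period $\tilde\pi$ has absolute value $q^{q/(q-1)}$. We put $x(z)=\exp_C(\tilde\pi z)$ and $u=1/x$, so that $x(az)=C_a(x(z))$.
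\item We set $G=K_\infty/A$, $\lambda=x(1/T)$ and $L=K_\infty(\lambda)$. Then $\lambda^{q-1}=-T$, and $x$ and $\partial x$ are continuous $\F_q$-linear maps $G\to L$.
\item When a prime $\fp$ is fixed, $v$ is its valuation and $\pi=\fp$. We write $k=\overline\F_q$ and $O=k[[\pi]]$ for the completed maximal unramified extension of $A_\fp$. We fix embeddings of $K^{\rm sep}$ into $\C_\infty$ and into an algebraic closure of $k((\pi))$.
\item All elliptic curves are defined over $K$ and have split multiplicative reduction at $\infty$.
\end{itemize}

\section{Modular parametrizations and their measures}\label{sec:1}

In this section we express the height through the Tate uniformization, attach a measure to a modular parametrization, and record what is special about Frobenius twists.

\subsection{Heights and isogenies}

Fix a Weierstrass equation of $E$ over $A$, in coordinates $\mathsf x,\mathsf y$, that is minimal at every prime. Let $\Delta_E$ be its discriminant, $\omega_E$ its invariant differential, and $\hat E$ its formal group with parameter $w=-\mathsf x/\mathsf y$. The Tate uniformization $E\cong\mathbb G_m/Q_E^\Z$, which is unique up to inversion, gives an isomorphism $\Psi_E\colon\hat E\to\hat{\mathbb G}_m$ with
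\[
\Psi_E=1+\varpi_Ew+\cdots\in K_\infty[[w]],\qquad \frac{\partial_w\Psi_E}{\Psi_E}\,dw=\varpi_E\,\omega_E .
\]

We use the following standard facts; see for instance \cite{GP}. One has $E\cong E_0^{(p)}$ for some $E_0$ if and only if $j(E)\in K^p$. Isogenies of degree prime to $p$ preserve $\ins$. An isogeny not divisible by $p$ is the composite of such an isogeny with a power of either Frobenius or Verschiebung. Every isogeny is induced by a map $\zeta\mapsto\zeta^a$ on $\mathbb G_m$, and it is separable exactly when $p\nmid a$.

\begin{Lem}\label{lem:height}
\begin{enumerate}
\item One has $\varpi_E^{p-1}\in A$ and $h(E)=\deg\varpi_E\ge1$.
\item If $\alpha\colon E\to E'$ is a separable isogeny, then $\varpi_E/\varpi_{E'}\in A$. Hence $h(E)\ge h(E')$, with equality if and only if $\hat\alpha\colon\hat E\to\hat E'$ is an isomorphism over $A$. Equality holds if $p\nmid\deg\alpha$.
\item If $\ins(E)=1$, then $E$ has the least height in its class.
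\end{enumerate}
\end{Lem}
\begin{proof}
(a) In any series $w\,\partial_w\Psi/\Psi=\sum y_nw^n$ one has $y_p=y_1^p$. So $\varpi_E^{p-1}$ is the coefficient of $w^{p-1}dw$ in $\omega_E$, which is the Hasse invariant. The discriminant of the Tate curve is $\Delta_E/\varpi_E^{12}$ and has degree $\deg Q_E=-\deg j(E)$. Thus $12\deg\varpi_E=\deg\Delta_E+\deg j(E)=12h(E)$.

(b) The N\'eron mapping property gives $\hat\alpha\in A[[w]]$. From $\Psi_{E'}\circ\hat\alpha=\Psi_E^a$ we get $\varpi_{E'}\hat\alpha'(0)=a\varpi_E$. If $p\nmid\deg\alpha$, the same applies to the dual isogeny.

(c) An isogeny to $E$ that is not divisible by $p$ cannot involve Frobenius, so (b) applies to it.
\end{proof}

We call an isogeny $\alpha\colon E\to E'$ \emph{toric} if $a=\pm1$. It is then separable and cyclic, and $Q_E=Q_{E'}^{\deg\alpha}$.

\begin{Lem}\label{lem:star}
Among the curves of least height in a class there is a unique one, $E^*$, with $\deg j$ maximal. It has a toric isogeny to every curve of least height.
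\end{Lem}
\begin{proof}
Since $\deg j\le12h$, we can choose $E^*$ with $\deg j$ maximal. Let $E'$ have least height. Let $\beta\colon E^*\to E'$ be an isogeny of least degree, induced by $\zeta\mapsto\zeta^a$ with $a\ge1$. The subgroup $\mu_a\subset\ker\beta$ is defined over $K$, because its $p$-part is a Frobenius kernel and the prime-to-$p$ part of $\ker\beta$ is cyclic. So $\beta$ factors as $E^*\to E''\to E'$, where $E''=E^*/\mu_a$ and the second map is toric.

If $p\nmid a$, the first map has degree prime to $p$. If $p\mid a$, the second has, since $\beta$ is not divisible by $p$. In both cases $E''$ has least height. As $\deg j(E'')=a\deg j(E^*)$, we get $a=1$. If moreover $\deg j(E')=\deg j(E^*)$, then $\deg\beta=1$.
\end{proof}

\subsection{The measure of a parametrization}

Let $\Gamma_0(\fn)\subset\GL_2(A)$ be the group of matrices with lower left entry divisible by $\fn$. Let $\Gamma_1(\fn)$ be the subgroup with lower right entry $\equiv1\bmod\fn$. For $X_1(\fn)$ we use the model over $K$ that classifies rank two Drinfeld modules $\phi$ with an embedding $C[\fn]\hookrightarrow\phi[\fn]$. Its diamond operators are defined over $K$. On $X=X_0(\fn)$ or $X_1(\fn)$ the cusp $\infty$ is $K$-rational, with local parameter $u^{q-1}$.

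A \emph{parametrization} is a non-constant $K$-morphism $\wp\colon X\to E$ with $\wp(\infty)=0$. It is \emph{optimal} if the induced map on the Jacobian has smooth connected kernel. An optimal parametrization is separable, because then $\wp^*\omega_E\ne0$.

\begin{Prop}\label{prop:theta}
Let $\wp$ be a parametrization.
\begin{enumerate}
\item The expansion $w_\wp$ of $w\circ\wp$ at $\infty$ lies in $uA[[u]]$.
\item The series $\Theta=\Psi_E(w_\wp)$ extends to a holomorphic map $\Omega\to\mathbb G_m$ lifting $\wp$.
\item There is a $\Z$-valued measure $\mu$ of total mass zero on $G$ such that
\begin{equation}\label{eq:prod}
\Theta=\lim\prod_U\bigl(1-u\,x(z_U)\bigr)^{\mu(U)}
\end{equation}
coefficientwise in $L[[u]]$. Here $U$ runs through ever finer partitions of $G$ into balls, and $z_U\in U$. If $\wp$ is separable, then $\mu\not\equiv0\bmod p$.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) Fix $\fp$ and put $R=A_{(\fp)}[[u]]$. The Tate--Drinfeld module is defined over $A((u))$ and contains $C[\fn]$; see \cite{Dr,Ge88}. It gives a point of $X$ over $R[1/\fp u]$, which extends to the Dedekind ring $R[1/\fp]$. By Popescu's theorem \cite[Tag 07GC]{SP}, the regular $A_{(\fp)}$-algebra $R$ is a filtered colimit of smooth ones. So the image of this point in $E$ extends to an $R$-point of the N\'eron model. It is the origin at $u=0$, and hence $w_\wp\in uR$.

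(b) Since $\Omega$ is simply connected, $\wp$ lifts to $\mathbb G_m$. We normalize the lift so that it agrees with $\Psi_E(w_\wp)$ near the cusp.

(c) By the identity theorem $\Theta$ is $A$-periodic. Through $x$ it becomes a unit on $\mathbb P^1\setminus x(G)$ with value $1$ at infinity. By van der Put's theorem \cite[\S2.7]{FP}, such a unit on the complement of a compact set is the multiplicative integral \eqref{eq:prod} of an integral measure of mass zero. If $p\mid\mu$, then $\partial_u\Theta=0$, and so $\wp^*\omega_E=0$.
\end{proof}

From now on $\mu$ is reduced modulo $p$ when we integrate. Taking logarithmic derivatives in \eqref{eq:prod} gives
\begin{equation}\label{eq:moments}
-\frac{u\,\partial_u\Theta}{\Theta}=\sum_{n\ge1}u^n\int x^n\,d\mu,\qquad
-\frac{\partial\Theta}{\Theta}=\sum_{n\ge1}u^n\int x^{n-1}\partial x\,d\mu .
\end{equation}

\subsection{The logarithmic form of a Frobenius twist}\label{sec:frob}

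Suppose that $E=E_0^{(p)}$, and write $\varpi=\varpi_E$ and $\varpi_0=\varpi_{E_0}$. Raising the coefficients of the equation of $E_0$ to the $p$-th power gives an integral equation of $E$, with coordinates $\mathsf x^*,\mathsf y^*$ and parameter $w^*$. By \cite[VII.1.3]{Si} there are $\nu,\mathsf r,\mathsf s,\mathsf t\in A$ with $\mathsf x^*=\nu^2\mathsf x+\mathsf r$ and $\mathsf y^*=\nu^3\mathsf y+\nu^2\mathsf{sx}+\mathsf t$. Therefore
\begin{equation}\label{eq:change}
\Psi_E=\Psi_{E_0}^{(p)}(w^*),\qquad w^*=\nu^{-1}w+\mathsf s\nu^{-2}w^2+\cdots,\qquad \varpi=\varpi_0^p/\nu,
\end{equation}
where $\Psi^{(p)}$ is obtained by raising the coefficients of $\Psi$ to the $p$-th power.

Let $\eta$ be the total logarithmic differential of $\Psi_E$ in the two variables $T$ and $w$. Since $\partial$ kills $p$-th powers, $\eta=\varpi_0^p\omega^*$, where $\omega^*$ is the invariant differential of the twisted equation, regarded as a $1$-form over $\F_q$. The form $\omega^*$ is regular on $E$. So a multiple of it by a non-zero element of $A$ is regular along the zero section of the minimal equation. Thus $\eta/\varpi$ has coefficients in $K$ with bounded denominators.

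Fix a prime $\fp$. Put $e=v(\varpi)\in\frac1{p-1}\Z$, and define $\epsilon\in(0,1]$ by $\epsilon\equiv e\bmod\Z$. Write
\[
\eta=\sum_{n\ge1}w^n\Bigl(y_n\frac{dw}w+z_n\frac{d\pi}\pi\Bigr).
\]
For $w\in uO[[u]]$, let $\eta[w]$ be the $d\pi$-component of the pull-back of $\eta$ along $w$. We expand it as
\[
\eta[w]=\sum_{j\in e+\Z}\eta_j[w]\,\pi^j\frac{d\pi}\pi,\qquad \eta_j[w]\in uk[[u]].
\]
Since $\Psi_E$ is a homomorphism, each $\eta_j$ is a homomorphism $\hat E(uO[[u]])\to uk[[u]]$.

\begin{Lem}\label{lem:eta}
\begin{enumerate}
\item For all $n$ one has $v(y_n)\ge e$ and $v(z_n)\ge\epsilon$. If $p\nmid n$, then $v(z_n)\ge e$.
\item One has $\eta_{pj}=\eta_j^p$.
\end{enumerate}
\end{Lem}
\begin{proof}
The form $\eta$ is closed and fixed by the Cartier operator. These are identities among differentials of $K(\varpi)$, so they remain valid at $\fp$, and they pass to pull-backs. For a form $\sum\pi^ju^n(a_{j,n}\,d\pi/\pi+b_{j,n}\,du/u)$ they give
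\[
n\,a_{j,n}=j\,b_{j,n},\qquad a_{pj,pn}=a_{j,n}^p .
\]
This proves (b).

Now apply these identities to $\eta$ itself. We have $v(y_n)\ge e$ since $\omega_E$ is integral, and the first identity gives $v(z_n)\ge e$ for $p\nmid n$. If $a_{j,n}\ne0$ for some $j<0$, the second identity contradicts the boundedness of the denominators. The two identities together give $a_{0,n}=0$. So $v(z_n)>0$, that is, $v(z_n)\ge\epsilon$.
\end{proof}

Put $\rho=\prod_\fp\fp^{\lceil v_\fp(\varpi)\rceil}\in A$. Since $\epsilon-1=e-\lceil e\rceil$, Lemma~\ref{lem:eta} and \eqref{eq:moments} show that the measure of any parametrization of $E=E_0^{(p)}$ satisfies
\begin{equation}\label{eq:int}
\int x^n\,d\mu\in\varpi A\quad\text{and}\quad\int x^n\,\partial x\,d\mu\in\varpi\rho^{-1}A\qquad\text{for all }n\ge0 .
\end{equation}

\section{Measures modulo $p$ with integral moments}\label{sec:2}

Throughout this section, $\varpi\in K_\infty^\times$ satisfies $\varpi^{p-1}\in A$, and $\mu$ is a non-zero $\F_p$-valued measure of mass zero on $G$ that satisfies \eqref{eq:int}. We determine the leading part of $\mu$ and use it to evaluate some integrals exactly.

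\subsection{The degree filtration and the leading form}

A function on $G$ has \emph{degree $\le n$} if it is an $L$-linear combination of products of at most $n$ continuous $\F_q$-linear maps $G\to L$. Every locally constant function has finite degree. Let $D\ge1$ be minimal such that $\mu$ does not kill all functions of degree $\le D$.

Put $J=(\rho/\varpi)^{q-1}$. This is a monic element of $A$, and its multiplicity at $\fp$ is $(q-1)(1-\epsilon)<q$. Define
\[
\chi(a)=\prod_{J(z)=0}a(z)\in\F_q\qquad(a\in A),
\]
where the roots are counted with multiplicity. This is a homogeneous polynomial function of degree $\deg J$ on $A/\rho A$.

\begin{Thm}\label{thm:leading}
One has $D=(q-1)s-\deg J$ for an integer $s$. There are a non-empty set $\mathcal C$ of monic multiples of $\rho$ of degree $s$, and constants $b_c\in\F_q^\times$, such that
\begin{equation}\label{eq:leading}
\int\phi\,d\mu=\sum_{c\in\mathcal C}b_c\sum_{a\bmod c}\chi(a)\,\phi(a/c)
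\end{equation}
for all $\phi$ of degree $\le D$. The summands indexed by $c$ are linearly independent as functionals of such $\phi$.
\end{Thm}
\begin{proof}
Let $V$ be the space of continuous $\F_q$-linear maps $G\to\F_q$, and let $t$ act on it by $(t\ell)(z)=\ell(Tz)$. We identify $V$ with $\F_q[t]$, so that $t^i$ is the coefficient of $T^{-i-1}$. The continuous $\F_q$-linear maps $G\to L$ then form the Tate algebra $L\langle t\rangle$. The map $x$ becomes the Anderson--Thakur function \cite{AT}
\[
\mathbf x(t)=\sum_{i\ge0}x(T^{-i-1})\,t^i=\lambda\prod_{i\ge0}\bigl(1-t/T^{q^i}\bigr)^{-1}.
\]
The maps $C_a(x)$ and $\partial(C_a(x))$ become $a(t)\mathbf x(t)$ and $a(t)\mathbf x(t)/(t-T)$.

Define a functional $B$ on $V^{\otimes D}=\F_q[t_1,\dots,t_D]$ by
\[
B(\ell_1\otimes\dots\otimes\ell_D)=\int\ell_1\cdots\ell_D\,d\mu .
\]
It is non-zero and symmetric. It vanishes if $q$ of the $\ell_i$ coincide, since $\ell^q=\ell$ and $D$ is minimal. Let $R$ be the ring of symmetric polynomials in the $t_i$, modulo those $r$ for which $B(r\,\cdot\,)=0$. Put $\Pi(T)=\prod_i(T-t_i)$ and $\Xi=\prod_i\mathbf x(t_i)$.

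We extend $B$ to the Tate algebra by continuity. Then \eqref{eq:int} gives
\begin{equation}\label{eq:Bint}
B(\Xi f)\in\varpi A,\qquad B\Bigl(\frac{\Xi f}{t_1-T}\Bigr)\in\varpi\rho^{-1}A\qquad\text{for all }f\in\F_q[t_1,\dots,t_D].
\end{equation}
The series $\lambda^{-D}\Xi$ is a power series in $1/T$ with symmetric coefficients and constant term $1$. As $B\neq0$, the first condition forces $\lambda^D\in K_\infty$, so $q-1$ divides $D$.

Let $c\in R((1/T))$ be the monic $\F_q^\times$-multiple of $\rho\varpi^{-1}\Xi$, and let $s$ be its degree. Then $D=(q-1)s-\deg J$. The first condition in \eqref{eq:Bint} says that $c\in\rho R[T]$. The coefficient of $T^{-1}$ in $c(T)/(T-t_1)$ is $c(t_1)$, so the second condition gives
\begin{equation}\label{eq:ct}
B(c(t_1)\,\cdot\,)=0 .
\end{equation}
The product formula for $\mathbf x$ gives
\[
c(T^q)=J(T)\,\Pi(T)\,c(T)\quad\text{in }R[T].
\]

Let $R^\vee$ be the $\F_q$-dual of $R$. Define an $R$-multilinear form $\tilde B$ on $R[t]$ with values in $R^\vee$ by $\tilde B(f)(r)=B(rf)$. It is symmetric, and its annihilator in $R$ is zero. The ring $R$ is generated by the coefficients of $\Pi=(T-t)^{\otimes D}$, and this operator sends tensors with $q$ equal factors to tensors of the same kind. Hence $\tilde B$ also vanishes when $q$ arguments coincide. By \eqref{eq:ct} it descends to $N=R[t]/(c(t))$. Finally, $\tilde B\circ(T-t)^{\otimes D}=\Pi\tilde B$.

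By Lemma~\ref{lem:A1}(a), the ring $R$ is a finite product of copies of $\F_q$. The images of $c$ in the factors are distinct, because the coefficients of $c$ generate $R$. Let $\mathcal C$ be the set of these images. The idempotents of $R$ decompose $B$ into non-zero, linearly independent summands, and Lemma~\ref{lem:A1}(b) identifies each of them. This gives \eqref{eq:leading} for products of $D$ linear maps. In lower degree both sides vanish, since summation over $\F_q^s$ kills polynomials of degree less than $(q-1)s$.
\end{proof}

\subsection{Integrals of differential forms}

Fix a prime $\fp$ with $e=v(\varpi)>0$, and define $\epsilon$ as before. We define the integral of a form $f_1\,dT+f_2\,dx$, with $f_i\in O[x]$, by $O$-linearity from
\[
\int x^n\,dT=\Bigl(\int x^n\,d\mu\Bigr)dT,\qquad \int x^n\,dx=\Bigl(\int x^n\partial x\,d\mu\Bigr)dT .
\]
This makes sense because the moments are algebraic. Let $\ds(n)$ be the sum of the digits of $n$ in base $q$. The functions $x^n$ and $x^n\partial x$ have degree at most $\ds(n)$ and $\ds(n)+1$, and we assign these degrees to the two forms. By $O$-linearity, \eqref{eq:leading} holds for all forms of degree $\le D$.

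\begin{Prop}\label{prop:span}
For every $j\in\{\epsilon,\epsilon+1,\dots,e\}$ there are $f\in xO[x]$, an integer $l\ge1$ and $\gamma\in\pi^jO^\times$ such that $\int f^{l-1}df=d\gamma$.
\end{Prop}
\begin{proof}
We first separate the $\fp$-primary torsion from the rest. Fix an integer $\sigma$ that occurs as $v(c)$ for some $c\in\mathcal C$; then $\sigma\ge\lceil e\rceil$. Choose a common multiple $\fp^S\fa$ of the elements of $\mathcal C$, with $\fp\nmid\fa$. Put
\[
P=|\fp|,\qquad r=\epsilon(P-1),\qquad D_1=(q-1)(\sigma-1+\epsilon)\deg\fp .
\]
Then $1\le r\le P-1$ and $p\nmid r$.

For $c=\fp^{\sigma'}c'\in\mathcal C$ with $\fp\nmid c'$, write $a/c=a_1/\fp^{\sigma'}+a_2/c'$. Up to a non-zero constant, $\chi(a)$ is the product of $\bar a_1^{\,P-1-r}$ and a function of $a_2$. Here $\bar a_1\in\F_P$ is the residue of $a_1$, and $0^0=1$. The first factor has degree $(q-1)(1-\epsilon)\deg\fp$ over $\F_q$, and the two degrees add up to $\deg J$. So the sum over $a_1$ kills functions of degree less than $(q-1)(\sigma'-1+\epsilon)\deg\fp$. The sum over $a_2$ kills functions of degree less than $D$ minus this number.

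Suppose that $\alpha_1$ has degree $\le D_1$ and, on $\fp^S\fa$-torsion points, depends only on the $\fp$-component. Suppose that $\alpha_2$ has degree $\le D-D_1$ and depends only on the other component. Then only the terms with $\sigma'=\sigma$ contribute to \eqref{eq:leading}, and
\begin{equation}\label{eq:factor}
\int\alpha_1\alpha_2=B_2(\alpha_2)\sum_{a\bmod\fp^\sigma}\bar a^{\,P-1-r}\alpha_1(a/\fp^\sigma).
\end{equation}
Here $B_2$ is an $\F_q$-linear combination of evaluations at points of $C[\fa]$. By the linear independence in Theorem~\ref{thm:leading}, $B_2$ is non-zero on some product of $D-D_1$ linear maps $C[\fa]\to\F_q$.

The group $C[\fa]$ lies in $O$ and injects into $k$. So each of these maps is the reduction of an $\F_q$-linear polynomial over $O$. After composing with a suitable $C_a$, we may assume that these polynomials vanish on $C[\fp^S]$. Their product $g$ satisfies $B_2(g)\in O^\times$, and $B_2(g^{q^m})=B_2(g)^{q^m}$ for all $m$.

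By \cite{LT}, the formal Carlitz module at $\fp$ is isomorphic to the Lubin--Tate module with $[\pi](X)=\pi X+X^P$. Reduce this isomorphism modulo $C_{\fp^S}$ and compose with a suitable $C_a$. We obtain an $\F_q$-linear polynomial $\xi\in O[x]$ that vanishes on $C[\fa]$ and maps $C[\fp^S]$ isomorphically onto the Lubin--Tate torsion. The value of $[\pi^{\sigma-1}](\xi)$ at $a/\fp^\sigma$ is $\bar ay$, where $y^{P-1}=-\pi$.

Let $\Sigma_n$ be the sum in \eqref{eq:factor} for $\alpha_1=\xi^{n-1}d\xi$. Put $M=P^{\sigma-1}$ and
\[
H=u^M[\pi^{\sigma-1}](1/u)=\sum_{i=0}^{\sigma-1}\beta_iu^{M-P^i},\qquad Z=yu^M/H .
\]
Then $\beta_{\sigma-1}=1$ and $v(\beta_i)=\sigma-1-i$. The product of $1-u\xi$ over all $a$ with a given residue $\bar a=\zeta$ is $H(1-\zeta Z)$. With $d$ acting on coefficients, summation over $\zeta\in\F_P$ gives
\[
\sum_{n\ge1}\Sigma_nu^n=-\sum_\zeta\zeta^{P-1-r}\,d\log\bigl(H(1-\zeta Z)\bigr)
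=-\!\!\sum_{\substack{m\ge1\\ m\equiv r\ (P-1)}}\!\!Z^{m-1}dZ\equiv-\frac1r\,d(Z^r)\pmod{u^{(r+1)M}} .
\]
Take $n=(r+1)M-P^i$ with $0\le i\le\sigma-1$. Since $(H-1)^2\equiv0\bmod u^M$, the coefficient of $u^n$ in $Z^r$ is $y^r$ if $i=\sigma-1$, and $-ry^r\beta_i$ otherwise. So $\Sigma_n$ is the differential of an element of $\pi^{\epsilon+\sigma-1-i}O^\times$. As $\epsilon+\sigma-1\ge e$, we can choose $i$ so that this exponent is $j$.

Each of the $\deg\fp$ digits of $r$ in base $q$ equals $(q-1)\epsilon$. Hence $\ds(n-1)+1=D_1$, and $\xi^{n-1}d\xi$ has degree $\le D_1$. Let $l$ be the $p$-part of $n$, choose $q^m>l$, and put $f=\xi^{n/l}g^{q^m/l}$. Then $f^{l-1}df=(n/l)\,g^{q^m}\xi^{n-1}d\xi$. By \eqref{eq:factor} its integral is $(n/l)B_2(g)^{q^m}\Sigma_n$, which has the required form.
\end{proof}

\section{The height of an optimal curve}\label{sec:3}

We now combine the two previous sections. The notation of Subsection~\ref{sec:frob} is in force: $E=E_0^{(p)}$, a prime $\fp$ is fixed, and $e=v(\varpi)$. By Lemma~\ref{lem:height}(b), the number $b=v(\varpi/\varpi_0)$ is a non-negative integer.

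\subsection{A linear relation where the height drops}

Call $j$ an \emph{index} if $j\in\{\epsilon,\epsilon+1,\dots,e\}$ and $j$ is a unit in $\Z_{(p)}$.

\begin{Prop}\label{prop:relation}
Suppose that $b\ge1$, or that $p$ is odd and $e>p/(p-1)$. Then either $\eta_j=0$ for some index $j$, or there are distinct indices $j,j'$ and constants $c_i\in k$ with
\[
\eta_j=\sum_{i\ge0}c_i\,\eta_{p^ij'} .
\]
\end{Prop}
\begin{proof}
By \eqref{eq:change} we have $(p-1)e=pb+v(\nu)$. If $b\ge1$ and $e\le p/(p-1)$, then $v(\nu)=0$. In that case $w^*\in O[[w]]$, and $\eta=\varpi_0^p\omega^*$ is divisible by $\varpi$. Hence $\eta_\epsilon=0$, and $\epsilon$ is an index.

Assume now that $e>p/(p-1)$. Put $j_1=\epsilon$. Put $j_2=\epsilon+2$ if $\epsilon=1/(p-1)$, and $j_2=\epsilon+1$ otherwise. Both are indices. We claim that $\eta_{j_1}$ and $\eta_{j_2}$ vanish on $\pi uO[[u]]$.

For $w$ in this set, Lemma~\ref{lem:eta}(a) shows that the terms with $y_n$, and those with $z_n$ for $p\nmid n$, contribute only to exponents $\ge e+1$. The term with $z_n$ for $p\mid n$ contributes to exponents $\ge v(z_n)+n\ge\epsilon+n$. This exceeds $j_2$ unless $p=n=2$.

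If $p=2$, then $b\ge1$ and $e\ge j_2=3$. By \eqref{eq:change}, the coefficient of $w^2$ in $\Psi_E$ is $\mathsf s(\varpi_0/\nu)^2$ plus a square. Moreover $v(\varpi_0/\nu)=b$. So
\[
z_2\frac{d\pi}\pi=(\varpi_0/\nu)^2\,d\mathsf s+\varpi\,d\varpi,
\]
and $v(z_2)\ge3$. This proves the claim.

Thus $\eta_{j_1}$ and $\eta_{j_2}$ factor through $\hat E(uk[[u]])$. Lifting series to $O$ with constant coefficients, we see that they are given by substitution into the series $\theta_1=\eta_{j_1}[u]$ and $\theta_2=\eta_{j_2}[u]$. These series are homomorphisms $\hat E_k\to\hat{\mathbb G}_a$. The order of a non-zero homomorphism of this kind is a power of $p$. If both are non-zero, we can therefore cancel leading terms one at a time, and write the series of larger order as a convergent $k$-linear combination of the $p^i$-th powers of the other. Lemma~\ref{lem:eta}(b) turns this into the stated relation.
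\end{proof}

\begin{Lem}\label{lem:cartier}
Let $\mu$ be the measure of a parametrization $\wp$ of $E$. For $f\in xO[x]$ and $l\ge1$, the differential $-\int f^{l-1}df$ is a finite sum of coefficients of series $\eta[w]$ with $w\in uO[[u]]$.
\end{Lem}
\begin{proof}
We use Cartier's operator $F_n$ on curves in a commutative formal group. The sum of $w(u_1),\dots,w(u_n)$ in the group is a series in the elementary symmetric functions of the $u_i$. The curve $F_nw$ is obtained by taking for the $u_i$ the roots of $U^n-u$. This operation commutes with homomorphisms. On $\hat{\mathbb G}_m$ it is continuous in the coefficients and sends $1-ux$ to $1-ux^n$.

Hence $F_nw_\wp\in uA[[u]]$, and $\Psi_E(F_nw_\wp)$ is given by \eqref{eq:prod} with $x^n$ in place of $x$. Take the total logarithmic differential and substitute $cu$ for $u$, where $c\in O$. This gives
\[
\eta[(F_nw_\wp)(cu)]=-\sum_{l\ge1}u^l\int(cx^n)^{l-1}d(cx^n),
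\]
which proves the lemma for monomials.

In general, write $1-uf=\prod_{m,n\ge1}(1-c_{m,n}u^mx^n)$ with $c_{m,n}\in O$ and finitely many factors for each $m$. Applying $d\log$ expresses $f^{l-1}df$ as a finite sum of forms of the type just treated.
\end{proof}

\subsection{Minimality and inseparable degrees}

\begin{Thm}\label{thm:min}
Let $E$ be an elliptic curve with a separable parametrization by $X_0(\fn)$ or $X_1(\fn)$. Then $E$ has the least height in its isogeny class. If $p$ is odd and $j(E)\in K^p$, then moreover $v_\fp(\varpi_E)\le p/(p-1)$ for all $\fp$.
\end{Thm}
\begin{proof}
Suppose that $E=E_0^{(p)}$. We show that the hypothesis of Proposition~\ref{prop:relation} fails at every prime. Assume that it holds at $\fp$. By Proposition~\ref{prop:theta} and \eqref{eq:int}, Section~\ref{sec:2} applies to $\mu$.

Write a differential as $\alpha=\sum\alpha_j\pi^j\,d\pi/\pi$. Every coefficient of every $\eta[w]$ satisfies the relation of Proposition~\ref{prop:relation}, which reads $\alpha_j=0$ or $\alpha_j=\sum_ic_i\alpha_{p^ij'}$. The sum is finite, since $\eta_{p^ij'}[w]$ is divisible by $u^{p^i}$. By Lemma~\ref{lem:cartier}, the differentials $d\gamma$ of Proposition~\ref{prop:span} satisfy the same relation.

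Taking $v(\gamma)=j$ excludes the relation $\alpha_j=0$. For an exact differential the other relation becomes $\alpha_j=c_0\alpha_{j'}$. But the choices $v(\gamma)=j$ and $v(\gamma)=j'$ give two linearly independent vectors $(\alpha_j,\alpha_{j'})$. This is a contradiction.

We obtain the second assertion, and also $b=0$ at all primes, so that $h(E)=h(E_0)$. The composite of the parametrization with the Verschiebung $E\to E_0$ is again separable. Induction on $\ins(E)$ and Lemma~\ref{lem:height}(c) finish the proof.
\end{proof}

\begin{Cor}\label{cor:ins}
Let $E$ have conductor $\fn\infty$ and be optimal for $X_0(\fn)$ or $X_1(\fn)$. Then $12h(E)\le6(\deg\fn-1)$. If $\fn$ is squarefree or $p\ge13$, then $\ins(E)=1$. One has $\ins(E)\le p$ for $p\ge5$, and $\ins(E)\le9$ for $p=3$.
\end{Cor}
\begin{proof}
Write $E=E_0^{(p^m)}$ with $\ins(E_0)=1$. Then $h(E)=h(E_0)$, and the first assertion is \eqref{eq:PS} for $E_0$. If $\fn$ is squarefree, then $E_0$ is semistable, so $h(E)=p^mh(E_0)$ and $m=0$. For the remaining assertions assume that $m\ge1$.

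Let $p\ge5$. Choose a supersingular value $\bar j$ and a prime at which $j(E_0)$ reduces to a conjugate of $\bar j$. Put $\theta=v(\varpi_{E_0}^{12}/\Delta_{E_0})$. The $(p-1)$-th power of $\varpi^{12}/\Delta$ is a polynomial in $j$. It vanishes at $\bar j$ to order $o=4$ if $\bar j=0$, to order $o=6$ if $\bar j=1728$, and to order $o=12$ otherwise. So $(p-1)\theta\ge o$. Under Frobenius twist, $\varpi^{12}/\Delta$ is raised to the $p$-th power. Since $\varpi_E/\varpi_{E_0}\in\F_q^\times$, we find
\[
\frac{p^m-1}{p-1}\,o\le(p^m-1)\theta=v(\Delta_{E_0})-v(\Delta_E)\le10 .
\]
The last inequality holds because the reduction is potentially good. Hence $m=1$ and $\bar j\in\{0,1728\}$. For $p\ge13$ there is a supersingular value other than these two, so $m\ge1$ is impossible.

Let $p=3$. Then $j(E)=\varpi_E^{12}/\Delta_E$. At a zero of $j(E)$, Theorem~\ref{thm:min} gives $3^m\le v(j(E))\le18$.
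\end{proof}

\section{The optimal curve for $X_1(\fn)$}\label{sec:4}

In this section $\wp\colon X_0(\fn)\to E$ is the optimal parametrization in a class of conductor $\fn\infty$, and $\Theta$ is its lift to $\mathbb G_m$. Define a homomorphism $\kappa\colon\Gamma_0(\fn)\to\Z$ by
\[
\Theta(\gamma z)=Q_E^{\kappa(\gamma)}\Theta(z).
\]
The analytic construction of the strong Weil curve, \cite[\S9]{GR} and \cite[\S3]{Ge95}, shows that $\kappa$ is surjective and that the harmonic cochain of $\Theta$ is primitive. In particular, $\Theta$ is not a proper power of a unit on $\Omega$.

By Theorem~\ref{thm:min} and Lemma~\ref{lem:star} there is a toric isogeny $\alpha\colon E^*\to E$. Let $N$ be its degree. By Lemma~\ref{lem:height}(b), $\hat\alpha$ is an isomorphism over $A$.

\subsection{Lifting the parametrization}

\begin{Prop}\label{prop:lift}
Let $\fp\nmid\fn$ be a prime that splits completely in $K(\ker\alpha)$. If $\deg\fp$ is large enough, then the map
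\[
\wp'\colon X_0(\fn\fp)\to E,\qquad \wp'(z)=\wp(\fp z)-\wp(z),
\]
factors through $\alpha$.
\end{Prop}
\begin{proof}
Put $\fm=\fn\fp$, $X=X_0(\fm)$ and $I=[\GL_2(A):\Gamma_0(\fm)]$. We apply Lemma~\ref{lem:A2} to the \'etale covering $Y=X\times_EE^*$ and its point $(\infty,0)$.

Over $A$, let $\cX$ be the normalization of the $j$-line in $X$, and let $\Sigma$ be the closure of the cusp $\infty$. We recall the following facts from \cite{Dr,Ge86}. The completion of $\cX$ along $\Sigma$ is $A[[u^{q-1}]]$. The curve $X_0(\fn)$ has good reduction at $\fp$. The fibre of $\cX$ at $\fp$ consists of two copies $Z,Z'$ of this reduction, crossing at the supersingular points. On the copy $Z$ that meets $\Sigma$, the maps $z\mapsto z$ and $z\mapsto\fp z$ to $X_0(\fn)$ reduce to the identity and to the Frobenius $\mathrm{Fr}$ over $A/\fp$.

At every prime, $\hat\alpha^{-1}$ gives a section of $Y$ over the residue disc of the cusp. On $Z$ we have $\wp'=(\mathrm{Fr}-1)\circ\wp$. The isogeny $\alpha$ is \'etale at $\fp$, and its kernel is fixed by $\mathrm{Fr}$. So $\mathrm{Fr}-1=\alpha\beta$ on the reduction of $E$, for some isogeny $\beta$. Hence the covering has a section over $Z$, and being \'etale, it has one over the tube of $Z$. There are at most $I$ supersingular points. With intersection numbers taken over $\F_q$, this gives
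\[
\Sigma\cdot Z=\deg\fp,\qquad Z^2=-Z\cdot Z'\ge-I\deg\fp .
\]

We turn to the place $\infty$. Let $|z|_i$ be the distance from $z$ to $K_\infty$. If $\gamma\in\Gamma_0(\fm)$ has lower left entry $c\ne0$, then $|\gamma z|_i\le|c|^{-2}|z|_i^{-1}$. So the region $|z|_i>|\fm|^{-1}$, modulo the stabilizer of the cusp, embeds in $X^{\rm an}$. On it, $\Theta(\fp z)/\Theta(z)$ gives a section of $Y$. Put
\[
\tau=T^{q+1}x(\fm z)^{1-q}=T^{q+1}(u^{q-1})^{|\fm|}(1+\cdots).
\]
One has $|x(z)|\le|\tilde\pi|$ whenever $|z|_i\le1$. So the affinoid $U=\{|\tau|\le1\}$ lies in the region above, with the cusp added.

The set $U$ and the complement of $\{|\tau|<1\}$ form a covering of $X^{\rm an}$ by quasi-compact opens. By Raynaud's theory \cite{BL}, we can extend $\cX$ to a normal projective model over $\mathbb P^1$ in which this covering comes from a formal open covering. The function $\tau$ is a unit on the overlap, so it defines an effective Cartier divisor $|\fm|(\Sigma+F)$ near the fibre at $\infty$, with $F$ vertical. The tube of its support is $\{|\tau|<1\}$. The divisor is principal in a formal neighbourhood of $F$, so $(\Sigma+F)\cdot F=0$. The expansion of $\tau$ gives $(\Sigma+F)\cdot\Sigma=-(q+1)/|\fm|$.

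Let $\cD=\Sigma+F+Z/I$. We have found the sections that Lemma~\ref{lem:A2} requires, and
\[
\cD^2\ge-\frac{q+1}{|\fm|}+\frac{\deg\fp}{I}.
\]
The ratio $I/|\fm|$ is bounded independently of $\fp$. So $\cD^2>0$ for $\deg\fp$ large, and $Y\to X$ has a section.
\end{proof}

\begin{Thm}\label{thm:X1}
The curve $E^*$ is optimal for $X_1(\fn)$, and the kernel of $\alpha$ consists of $K$-rational points.
\end{Thm}
\begin{proof}
Choose $\fp$ as in Proposition~\ref{prop:lift} and put $\delta=\mathrm{diag}(\fp,1)$. The proposition says that
\[
\kappa(\delta\gamma\delta^{-1})\equiv\kappa(\gamma)\pmod N\qquad\text{for }\gamma\in\Gamma_0(\fn\fp).
\]
Let $\Gamma=\Gamma_0(\fn)\cap\SL_2(A)$, and let $\tilde\Gamma$ be the corresponding congruence subgroup of $\SL_2(A[1/\fp])$. By \cite[II.1.4]{Se80}, $\tilde\Gamma$ is the amalgam of $\Gamma$ and $\delta^{-1}\Gamma\delta$ over $\Gamma\cap\Gamma_0(\fn\fp)$. So $\kappa\bmod N$ extends from $\Gamma$ to $\tilde\Gamma$. Every subgroup of finite index in $\SL_2(A[1/\fp])$ is a congruence subgroup \cite{Se70}. Hence $\kappa\bmod N$ factors through reduction modulo some multiple $\fa$ of $\fn$.

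The homomorphism $\kappa$ kills torsion elements. Among these are the elementary matrices in $\Gamma_1(\fn)$ and the matrices $\mathrm{diag}(\zeta,1)$ with $\zeta\in\F_q^\times$. They generate $\Gamma_1(\fn)$ modulo $\fa$. Indeed, for a matrix of determinant $1$, one row operation makes the upper right entry a unit modulo $\fa$. A second, with coefficient divisible by $\fn$, makes the lower right entry $1$. What remains is a product of two such elementary matrices. Therefore $\kappa(\Gamma_1(\fn))\subset N\Z$.

So $\Theta$ modulo $Q_{E^*}=Q_E^N$ defines a morphism $\wp^*\colon X_1(\fn)\to E^*$. It is the unique lift of $\wp$ through $\alpha$ that sends $\infty$ to $0$, so it is defined over $K$. It factors through the optimal parametrization $X_1(\fn)\to E_1$ by an isogeny $\beta\colon E_1\to E^*$. Since $\Theta$ is not a proper power, $\beta$ is toric. By Theorem~\ref{thm:min}, $E_1$ has least height, and the maximality of $\deg j(E^*)$ gives $\deg\beta=1$.

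Finally, $\kappa$ is surjective, so every point of $\ker\alpha$ has the form $\wp^*(\gamma\infty)$ with $\gamma\in\Gamma_0(\fn)$. These cusps are images of $\infty$ under diamond operators, and hence are $K$-rational.
\end{proof}

\subsection{Examples}

In the following examples we use that a toric isogeny does not increase $\ins$, and that it divides $\ins$ by the $p$-part of its degree.

\begin{Ex}\label{ex:11}
Let $p=11$. Choose $E_0$ with $j(E_0)=T$, and twist it so that $v(\Delta_{E_0})$ is $8$ at $T$ and $9$ at $T-1728$. For $E_0^{(11)}$ these valuations are $4$ and $3$. The valuation at $\infty$ goes up from $1$ to $11$, and all others are unchanged. Since $8+9+1=4+3+11$, the curve $E_0^{(11)}$ has least height. So $\ins(E^*)=11$.

The Hasse invariant of $E_0$, and hence of $E^*$, has valuation $7$ at $T$. It is therefore not a tenth power, and $E^*(K)$ has no point of order $11$. By Theorem~\ref{thm:X1}, the strong Weil curve also has inseparable degree $11$.
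\end{Ex}

\begin{Ex}\label{ex:2}
Let $p=2$ and $m\ge4$. For $2^i\le6m$ consider
\[
E_i\colon\ \mathsf y^2+T^m\mathsf{xy}=\mathsf x^3+T\mathsf x^2+T^{6m-2^i}.
\]
This curve has split multiplicative reduction at $\infty$. It has $j(E_i)=T^{2^i}$, and it is isomorphic to $E_0^{(2^i)}$. The equation is minimal at $T$: otherwise the transformation formula for $a_4$ would give $T^2\mid\mathsf r$, and that for $a_2$ would give $T\equiv\mathsf s^2\bmod T^2$.

So all $E_i$ have height $m$, which is the least height in the class. Hence $\ins(E^*)>3m$. The torsion of non-isotrivial elliptic curves over $K$ is uniformly bounded \cite{Le}. By Theorem~\ref{thm:X1}, the inseparable degree of the strong Weil curve also tends to infinity with $m$.
\end{Ex}

\appendix
\section{Appendix}

We prove here the algebraic lemma used in Section~\ref{sec:2} and the splitting criterion used in Section~\ref{sec:4}.

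\subsection{Eigenvectors in truncated symmetric powers}

Let $R$ be a commutative $\F_q$-algebra and $N$ a free $R$-module of rank $s$. Let $S(N)$ be the quotient of $\Sym(N)$ by the $q$-th powers of the elements of $N$. Its top piece, in degree $(q-1)s$, is free of rank one, and an endomorphism of $N$ acts on it by $\det^{q-1}$. For $D+D'=(q-1)s$, multiplication is a perfect pairing of $S^D(N)$ with $S^{D'}(N)$.

If $R=\F_q$, then $S(N)$ is the graded algebra attached to the degree filtration on functions on the dual of $N$. The pairing is then summation of the product over this dual.

\begin{Lem}\label{lem:A1}
Let $J\in A$ be monic with all multiplicities less than $q$. Let $c,\Pi\in R[T]$ be monic of degrees $s$ and $D$, with $c(T^q)=J\Pi c$, and assume that the coefficients of $\Pi$ generate $R$. Put $N=R[t]/(c(t))$. Let $B\colon S^D(N)\to M$ be an $R$-linear map with zero annihilator such that $B\circ S^D(T-t)=\Pi(T)B$.
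\begin{enumerate}
\item The ring $R$ is a finite product of copies of $\F_q$.
\item Suppose that $R=M=\F_q$, and regard $N=V/cV$ as the dual of $c^{-1}A/A$. Then there is $b\in\F_q^\times$ with $B(\phi)=b\sum_{a\bmod c}\chi(a)\phi(a/c)$, where $\chi(a)=\prod_{J(z)=0}a(z)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Comparing degrees gives $D+D'=(q-1)s$ with $D'=\deg J$. Let $Y=S^{D'}(T-t)$, and let $Y^\dagger$ be its adjoint on $S^D(N)[T]$. Since $\det(T-t)=c(T)$, we have $Y^\dagger\circ S^D(T-t)=c^{q-1}$. As $c$ is not a zero divisor, the same holds in the other order. Therefore
\begin{equation}\label{eq:adj}
c^{q-1}B=\Pi\cdot(B\circ Y^\dagger).
\end{equation}

(a) By \eqref{eq:adj}, the remainder of $c^{q-1}$ modulo $\Pi$ annihilates $B$, so $\Pi\mid c^{q-1}$. Let $c^{(q)}$ be obtained from $c$ by raising its coefficients to the $q$-th power. Then $c(T^q)=J\Pi c$ divides $Jc^q=J\,c^{(q)}(T^q)$.

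Write $J=\sum_{i<q}T^iJ_i(T^q)$. It follows that $c\mid J_ic^{(q)}$ for all $i$. The $J_i$ generate the unit ideal of $A$, since the $q$-th power of a common factor would divide $J$. So $c\mid c^{(q)}$, and thus $c=c^{(q)}$. The coefficients of $c$ generate $R$, since $\Pi=c(T^q)/(Jc)$. So $R$ is generated by finitely many elements with $r^q=r$, which proves (a).

(b) Write $B$ as the pairing with an element $\psi\in S^{D'}(N)$. Now $J\Pi=c^{q-1}$, so \eqref{eq:adj} gives $Y\psi=J(T)\psi$.

Over $k$, decompose $N=\bigoplus_zN_z$ into generalized eigenspaces of $t$. On the summand $\bigotimes_zS^{j_z}(N_z)$ of $S^{D'}(N)$, the only eigenvalue of $Y$ is $\prod_z(T-z)^{j_z}$. So $\psi$ lies in the summand for which $j_z$ is the multiplicity of $z$ in $J$. Since all $j_z<q$, this summand equals $\bigotimes_z\Sym^{j_z}(N_z)$.

Thus $\psi$ is a homogeneous polynomial on $(c^{-1}A/A)\otimes k$ with $\psi\circ(\theta-t)=J(\theta)\psi$ for every $\theta\in k$. Factoring $a\in A$ into linear factors gives $\psi(a/c)=\chi(a)\psi(1/c)$.
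\end{proof}

\subsection{Splitting a covering along a divisor}

Let $X$ be a smooth, projective, geometrically connected curve over $K$, and let $\cX$ be a normal projective model over $\mathbb P^1_{\F_q}$. The \emph{tube} of a closed subset of $\cX$ at a place $v$ is the set of points of $X^{\rm an}_{K_v}$ that reduce into it.

\begin{Lem}\label{lem:A2}
Let $f\colon Y\to X$ be finite \'etale, and let $y_0\in Y(K)$. Let $\cD$ be an effective $\Q$-Cartier $\Q$-divisor on $\cX$ whose horizontal part is the closure of $f(y_0)$. Suppose that at every place, $f$ has a section through $y_0$ over the tube of the support of $\cD$. If $\cD^2>0$, then $f$ has a section through $y_0$.
\end{Lem}
\begin{proof}
Replace $Y$ by the component containing $y_0$. Let $n=\deg f$, and let $\mathcal Y$ be the normalization of $\cX$ in $Y$.

At each place, the image of the given section is open and closed in the tube of the support of $f^*\cD$. In a normal model, connected closed subsets of a fibre have connected tubes. So this image is the tube of a union of connected components of the fibre of that support. These components, together with the closure of $y_0$, form an open and closed subset of the support of $f^*\cD$.

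We obtain $f^*\cD=\cD_1+\cD_2$ with disjoint supports and $f_*\cD_1=\cD$. The projection formula gives
\[
\cD_1^2=\cD^2>0,\qquad \cD_1\cdot\cD_2=0,\qquad \cD_2^2=(n-1)\cD^2 .
\]
The Hodge index theorem, applied on a resolution of $\mathcal Y$, gives $\cD_2^2\le0$. Hence $n=1$.
\end{proof}

\begin{thebibliography}{Ge95}
\bibitem[AT]{AT} G. Anderson, D. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. 132 (1990).
\bibitem[BL]{BL} S. Bosch, W. L\"utkebohmert, \emph{Formal and rigid geometry I}, Math. Ann. 295 (1993).
\bibitem[Bo]{Bo} J.-B. Bost, \emph{Potential theory and Lefschetz theorems for arithmetic surfaces}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).
\bibitem[CDT]{CDT} F. Calegari, V. Dimitrov, Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025).
\bibitem[CKK]{CKK} G. Cornelissen, F. Kato, J. Kool, \emph{A combinatorial Li--Yau inequality and rational points on curves}, Math. Ann. 361 (2015); arXiv:1211.2681.
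\bibitem[CLN]{CLN} Z. Chi, S. Liu, P. Nie, \emph{On the Manin constant}, arXiv:2610.25672.
\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Elliptic modules}, Mat. Sb. 94 (1974).
\bibitem[FP]{FP} J. Fresnel, M. van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.
\bibitem[Ge86]{Ge86} E.-U. Gekeler, \emph{\"Uber Drinfeld'sche Modulkurven vom Hecke-Typ}, Compositio Math. 57 (1986).
\bibitem[Ge88]{Ge88} E.-U. Gekeler, \emph{On the coefficients of Drinfeld modular forms}, Invent. Math. 93 (1988).
\bibitem[Ge95]{Ge95} E.-U. Gekeler, \emph{Analytical construction of Weil curves over function fields}, J. Th\'eor. Nombres Bordeaux 7 (1995).
\bibitem[GP]{GP} R. Griffon, F. Pazuki, \emph{Isogenies of elliptic curves over function fields}, arXiv:2005.02920.
\bibitem[GR]{GR} E.-U. Gekeler, M. Reversat, \emph{Jacobians of Drinfeld modular curves}, J. Reine Angew. Math. 476 (1996).
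\bibitem[Le]{Le} M. Levin, \emph{On the group of rational points on elliptic curves over function fields}, Amer. J. Math. 90 (1968).
\bibitem[LT]{LT} J. Lubin, J. Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. 81 (1965).
\bibitem[No]{No} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).
\bibitem[Pa]{Pa} M. Papikian, \emph{Pesenti--Szpiro inequality for optimal elliptic curves}, J. Number Theory 114 (2005).
\bibitem[PS]{PS} J. Pesenti, L. Szpiro, \emph{In\'egalit\'e du discriminant pour les pinceaux elliptiques \`a r\'eductions quelconques}, Compositio Math. 120 (2000).
\bibitem[Sch]{Sch} A. Schweizer, \emph{Strong Weil curves over $\F_q(T)$ with small conductor}, J. Number Theory 131 (2011); arXiv:1002.2260.
\bibitem[Se70]{Se70} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. 92 (1970).
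\bibitem[Se80]{Se80} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem[Si]{Si} J. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.
\bibitem[SP]{SP} \emph{The Stacks Project}.
\bibitem[St]{St} G. Stevens, \emph{Stickelberger elements and modular parametrizations of elliptic curves}, Invent. Math. 98 (1989).
\bibitem[Te]{Te} J. Teitelbaum, \emph{The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. 4 (1991).
\bibitem[Va]{Va} V. Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves}, J. Inst. Math. Jussieu 4 (2005).
\end{thebibliography}

\end{document}
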